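# Hyperkähler embeddings are global: an orbit closure theorem for trianalytic germs

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

We study submanifolds of a compact hyperkähler manifold $M$ which are complex for all three structures $I,J,K$, without assuming that they are closed. Sections 1 and 2 collect the definitions and the known facts that we use.

Verbitsky [V1] proved that, for all but countably many induced complex structures, every closed complex subvariety of $M$ is trianalytic. He then showed that trianalytic subvarieties are totally geodesic, that they deform isometrically [V2], and that their normalizations are smooth [V3]. A generic deformation of the Hilbert scheme of a K3 surface has no proper subvarieties of positive dimension [V4]. Other deformation classes are studied in [SV] and [Ku]. Apart from total geodesy, these results concern closed subvarieties.

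However, being trianalytic is a local condition on the metric. A small trianalytic piece can be continued along geodesics, and there is no evident reason for the continuation to close up. In a torus it usually does not.

We prove that linear winding in a torus is the only thing that can happen. There are finitely many compact hyperkähler manifolds immersed in $M$ such that **every trianalytic germ in $M$ is a piece of a leaf of a parallel foliation on one of them** (Theorem 3.1).

It follows that a trianalytic germ without a flat factor always continues to a compact subvariety. No open piece of the Eguchi–Hanson or Taub–NUT space has a hyperkähler embedding into a compact hyperkähler manifold (Corollary 3.1). For irreducible $M$, the proper trianalytic germs fill exactly the union of the proper positive-dimensional subvarieties of a generic induced complex structure (Corollary 3.2). Thus a local question about Yau's metric, which is not known explicitly, has an answer in complex geometry. There is also a purely Riemannian consequence. In a compact manifold with holonomy $Sp(n)$, every proper totally geodesic germ of more than half the dimension lies in one of finitely many proper compact trianalytic subvarieties (Theorem 6.1).

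Theorem 3.1 is an analogue of the theorems of Ratner and Shah on closures of totally geodesic immersions in locally symmetric spaces [Ra], [Sh]. Outside the homogeneous setting, the closest work known to me is that of Filip, Fisher and Lowe [FFL] on hypersurfaces in negative curvature. From [FFL] we take the idea of working with the real analytic set of all totally geodesic tangent planes.

In our case this set is foliated by Ricci-flat leaves. The difficulty is that a leaf might spend almost all its time near compact leaves without being recurrent itself. We bound the Jacobian of the holonomy from below by a holomorphic Wronskian. This gives a harmonic measure, in the sense of Garnett [Ga], which is absolutely continuous (Section 4). That measure replaces the fundamental class, and lets us apply the Wirtinger argument of [V1] to non-compact leaves (Section 5). The product structure which appears there has its compact prototype in [V2].

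We do not classify the finitely many compact manifolds in Theorem 3.1. Nor do we treat general totally geodesic submanifolds of at most half the dimension.

## 1. Hyperkähler manifolds.

**Definition 1.1:** A **hyperkähler manifold** is a connected Riemannian manifold with parallel orthogonal complex structures $I,J,K$ satisfying $IJ=-JI=K$. The structures $aI+bJ+cK$ with $a^2+b^2+c^2=1$ are called **induced**. A **hyperkähler immersion** is an isometric immersion commuting with $I,J,K$. A hyperkähler manifold of real dimension $4n$ is **irreducible** if its holonomy is $Sp(n)$.

We write $\omega_I,\omega_J,\omega_K$ for the Kähler forms, $R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ for the curvature, and $\Delta=\operatorname{tr}\nabla^2$. The word *analytic*, used alone, means real analytic.

A hyperkähler metric is Ricci-flat, and it is analytic in holomorphic coordinates for any induced structure [Bes]. Hence the holonomy algebra at a point is spanned by the values of the tensors $\nabla^jR$ at that point [KN]. The operators $R(\xi,\eta)$ commute with the quaternions, and $R(L\xi,L\eta)=R(\xi,\eta)$ for every induced $L$. The same holds for each $\nabla_wR$.

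**Lemma 1.1:** Let $(e_i)$ be a real orthonormal basis of a quaternionic subspace of $T_xM$. For every $v\in T_xM$,
$$\sum_i R(e_i,Ie_i)=0,\qquad \sum_i(\nabla_{e_i}R)(e_i,v)=0 .$$

**Proof:** Both sums are independent of the basis. Replacing $e_i$ by $Je_i$ changes the sign of the first, so it vanishes. So does the corresponding sum for $\nabla_wR$. The second Bianchi identity for $(e_i,Ie_i,Iv)$ reads
$$(\nabla_{e_i}R)(e_i,v)+(\nabla_{Ie_i}R)(Ie_i,v)+(\nabla_{Iv}R)(e_i,Ie_i)=0 .$$
Now sum over $i$. ∎

**Definition 1.2:** A compact hyperkähler manifold is **split** if it is a product $X=\mathbb T\times M_1\times\dots\times M_r$ of a flat torus and simply connected irreducible factors. A **linear leaf** in $X$ is a leaf of a parallel quaternionic distribution.

By the Bogomolov decomposition [Bea], every compact hyperkähler manifold has a finite split covering. The holonomy group of a split manifold is the connected group $\prod\operatorname{Hol}(M_i)$. Therefore the linear leaves are the immersed submanifolds
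$$(t+V_0)\times\prod_{i\in A}M_i\times\{\text{point}\},\tag{1.1}$$
where $V_0\subset\operatorname{Lie}\mathbb T$ is a quaternionic subspace, not necessarily rational, and $A\subset\{1,\dots,r\}$.

## 2. Trianalytic submanifolds.

From now on, $M$ is a compact hyperkähler manifold of real dimension $4n$.

**Definition 2.1:** A **local trianalytic submanifold** of $M$ is a connected, locally closed submanifold of positive dimension whose tangent spaces are quaternionic. A **trianalytic subvariety** is a closed subset which is complex analytic for every induced structure.

Local trianalytic submanifolds are totally geodesic [V2]. Indeed, the second fundamental form $B$ is bilinear for both $I$ and $J$, so $IJB(\xi,\eta)=B(I\xi,J\eta)=JIB(\xi,\eta)$.

**Theorem 2.1** ([V1], Theorem 3.1 and the proof of Proposition 2.2)**:** For all induced structures $L$ outside a countable set, every closed complex subvariety of $(M,L)$ is trianalytic. ∎

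We call such $L$ **generic**.

Let $\pi:G_k\to M$ be the bundle of quaternionic subspaces of real dimension $4k$, where $1\le k\le n$. Write $\pi^*TM=V\oplus N$, where $V$ is the tautological bundle and $N=V^\perp$. The connection gives a splitting
$$TG_k=\pi^*TM\oplus\operatorname{Hom}_{\mathbb H}(V,N),$$
and with it a Riemannian metric on $G_k$. If $\xi$ is a section of $V$, its covariant derivative along a vector $(u,A)$ equals $A\xi$ modulo $V$. The vectors $(u,0)$ are called **horizontal**. Along them $V$ and $N$ are parallel.

Let $Y_k\subset G_k$ be the set of tangent spaces of local trianalytic submanifolds. Let $Y_k^\circ$ be the set of points near which $Y_k$ is an analytic submanifold.

**Proposition 2.1:** The set $Y_k$ is closed and analytic. The subset $Y_k^\circ$ is open and dense in it, and has finitely many connected components, each of finite volume. On each component $S$, the horizontal lift of $V$ is tangent to an analytic foliation $\mathcal F$. Its leaves are complete, and $\pi$ restricts to a hyperkähler immersion on each of them.

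**Proof:** We use Cartan's criterion [BCO]. A subspace $V\subset T_xM$ is tangent to a totally geodesic submanifold if and only if its parallel translates $V'$ along all short geodesics tangent to $V$ satisfy $R(V',V')V'\subset V'$. For an analytic metric this is equivalent to
$$(\nabla^jR)(V,\dots,V)\,V\subset V\quad\text{for all }j\ge0 .\tag{2.1}$$
If $V$ is quaternionic, the resulting submanifold is trianalytic, by parallel transport. The ring of analytic functions on the compact manifold $G_k$ is Noetherian [Fr], so finitely many of the conditions (2.1) define $Y_k$.

The smooth points of an analytic set form a dense semianalytic subset. A relatively compact semianalytic set has finitely many components, each semianalytic and of finite volume in its own dimension [BM], [He].

The tangent spaces of a local trianalytic submanifold form a horizontal submanifold of $Y_k$. These submanifolds give the plaques of $\mathcal F$.

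For completeness of the leaves, consider the flow on the total space of the bundle $V$ which transports a pair $(V,\xi)$ in parallel along the geodesic with velocity $\xi$. It is analytic and defined for all time. An orbit starting over $Y_k$ satisfies (2.1) for small times, hence for all times. So the flow preserves $V|_{Y_k}$, and therefore also its smooth locus $V|_{Y_k^\circ}$. Thus the leaves are geodesically complete. ∎

Fix a component $S$. For $y\in S$, let $Z_y$ be the universal covering of the leaf through $y$. Let $o\in Z_y$ be the base point, and $d$ the distance from $o$. We pull functions and bundles back from $S$ to $Z_y$ without changing the notation.

The normal bundle $Q$ of $\mathcal F$ in $S$ is a subbundle of $N\oplus\operatorname{Hom}_{\mathbb H}(V,N)$. Along the leaves it carries the flat Bott connection, whose parallel transport is the derivative of the holonomy of $\mathcal F$.

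**Proposition 2.2:** A Bott-parallel section of $Q$ on $Z_y$ has the form $(v,\nabla v)$, where $v$ is an analytic section of $N$ satisfying
$$\nabla_{L\xi}v=L\nabla_\xi v\quad(L=I,J,K),\qquad \nabla^2_{\xi,\eta}v=R(\xi,v)\eta .\tag{2.2}$$
Put $\|v\|^2=|v|^2+|\nabla v|^2$. With constants depending only on $M$ and $j$,
$$|\nabla^jv|\le C_j\|v\|,\qquad e^{-Cd(z)}\|v\|_o\le\|v\|_z\le e^{Cd(z)}\|v\|_o .\tag{2.3}$$

**Proof:** Locally such a section is the variation of a family of plaques. Parametrize their projections by $F(z,s)$ so that $v=\partial_sF$ is normal at $s=0$. Since $\nabla_s\,dF(\xi)=\nabla_\xi v$, the variation of the tangent space is $\nabla v$. In particular $\nabla v$ is quaternion-linear.

The vector $\nabla_\xi\, dF(\eta)$ is tangent to the plaque for every $s$. Differentiating this in $s$ and taking the normal part gives the second equation. Here $R(\xi,v)\eta$ is normal because $R(V,V)V\subset V$. The estimates follow from that equation, since all $\nabla^jR$ are bounded. ∎

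**Definition 2.2:** These sections $v$ are the **Jacobi fields** of $S$ along $Z_y$. They form a real vector space $\mathcal J_y\cong Q_y$.

## 3. When local implies global.

Our main theorem is this.

**Theorem 3.1:** Let $M$ be a compact hyperkähler manifold. There are finitely many hyperkähler immersions $\iota_i:X_i\to M$ of compact split manifolds with the following property. Near each of its points, every local trianalytic submanifold of $M$ is the image of an open piece of a linear leaf in some $X_i$.

We first draw the consequences.

**Corollary 3.1:** Let $Z$ be a complete, simply connected hyperkähler manifold. Suppose that a nonempty connected open subset of $Z$ has a hyperkähler immersion into $M$. Then the immersion extends to $Z$, and $Z\cong\mathbb H^a\times Z'$ with $Z'$ compact. The closure of the image is the image of a totally geodesic immersion of $\mathbb T'\times Z'$, where $\mathbb T'$ is a flat real torus.

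**Proof:** A piece of $Z$ is isomorphic to a piece of a linear leaf (1.1). A local isometry between complete, simply connected analytic manifolds extends to a global one [KN]. So $Z$ is the universal covering of this leaf. The closure of $t+V_0$ in $\mathbb T$ is a translate of a real subtorus. ∎

Suppose that $M$ is irreducible. Let $\operatorname{Exc}(M)$ be the union of all local trianalytic submanifolds of dimension less than $4n$.

**Corollary 3.2:** The set $\operatorname{Exc}(M)$ is a proper closed trianalytic subvariety. For generic $L$, it is the union of all proper irreducible complex subvarieties of $(M,L)$ of positive dimension.

**Proof:** If $\dim X_i=\dim M$, then $X_i$ has irreducible holonomy, so it has no linear leaves of intermediate dimension. Therefore $\operatorname{Exc}(M)$ is the union of the $\iota_i(X_i)$ with $0<\dim X_i<\dim M$. These are proper subvarieties for every induced structure.

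Conversely, a proper irreducible subvariety of $(M,L)$ of positive dimension is trianalytic by Theorem 2.1. A dense part of it is then covered by local trianalytic submanifolds, so it lies in the closed set $\operatorname{Exc}(M)$. ∎

Together with the theorem of [V4] quoted in the introduction, this gives:

**Corollary 3.3:** Let $M$ be a generic deformation of the Hilbert scheme of points on a K3 surface, with the Ricci-flat metric in any Kähler class. Then every local trianalytic submanifold of $M$ is open. ∎

Theorem 3.1 rests on the following statement, which is proved in Sections 4 and 5.

**Proposition 3.1:** Let $S$ be a component of $Y_k^\circ$ with $\dim S>4k$. There is a nonempty open subset $S_1\subset S$ with the following property. For every $y\in S_1$, the space $V_y$ is a fibre of a parallel distribution on a local trianalytic submanifold of dimension greater than $4k$.

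**Proof of Theorem 3.1, assuming Proposition 3.1:** For a hyperkähler immersion $\iota:X\to M$ of a split manifold, let $\Sigma_k(X)\subset Y_k$ consist of the images of tangent spaces of linear leaves of dimension $4k$.

The parallel quaternionic distributions of this rank form a compact analytic manifold $\Pi$, namely the fixed set of the holonomy group in a Grassmannian. The set $\Sigma_k(X)$ is the image of an analytic immersion $X\times\Pi\to G_k$. Hence it is closed, and is locally a finite union of analytic submanifolds.

We show, by descending induction on $k$, that $Y_k$ is a finite union of sets $\Sigma_k(X)$. This suffices, because a totally geodesic germ is determined by its tangent space. For $k=n$, take a split covering of $M$. Now let $k<n$, and let $S$ be a component of $Y_k^\circ$.

Suppose that $\dim S=4k$. Then $S$ is a single leaf, so it is a complete Ricci-flat manifold of finite volume. By the theorem of Calabi and Yau [Y], such a manifold is compact. We add a split covering $X$ of $S$ to our list, and then $S\subset\Sigma_k(X)$.

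Suppose that $\dim S>4k$, and let $y\in S_1$. By induction, the submanifold given by Proposition 3.1 is locally a piece of a linear leaf in one of the finitely many $X$ already found. Locally $X$ is the Riemannian product of this leaf and another manifold. Since $V_y$ extends to a parallel distribution on a piece of the leaf, it is preserved by the values of all the tensors $\nabla^jR$ of $X$. It is therefore preserved by the connected holonomy group of $X$. Thus $y\in\Sigma_k(X)$.

So $S_1$ lies in a finite union of sets $\Sigma_k(X)$, which is a closed analytic set. By analytic continuation, the connected manifold $S$ lies in it too. Finally, $Y_k^\circ$ is dense in $Y_k$ and has finitely many components. ∎

## 4. An absolutely continuous harmonic measure.

In Sections 4 and 5, $S$ is a component of $Y_k^\circ$ with $\dim S>4k$, and $m$ is its Riemannian measure. Recall that $m(S)<\infty$.

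Let $p_t$ be the heat kernel of $Z_y$, and put
$$P_tf(o)=\int_{Z_y}p_t(o,z)f(z)\,dz .$$
Since $Z_y$ is complete and Ricci-flat, $P_t1=1$. The same formula defines a semigroup on bounded Borel functions on $S$.

**Lemma 4.1:** There is a constant $C$, depending only on $k$, such that the following holds on $Z_y$.

(i) Let $u$ be smooth and bounded below, with $\Delta u\ge0$ and $u\le c(1+d)$. Then
$$\int_0^TP_t(\Delta u)(o)\,dt=P_Tu(o)-u(o)\le c\,(1+C\sqrt T)-u(o).$$

(ii) Let $\theta$ be a bounded smooth vector field with bounded divergence. Then
$$|P_t(\operatorname{div}\theta)(o)|\le Ct^{-1/2}\sup|\theta|.$$

**Proof:** Let $b_t$ be the diffusion generated by $\Delta$ and started at $o$. Comparison of $d(b_t)$ with a Bessel process gives $\mathbb E\sup_{t\le T}d(b_t)\le C\sqrt T$; see [Hs], §3.5. Apply Dynkin's formula up to the exit time from a large ball. Dominated and monotone convergence then give (i).

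The Li–Yau inequality [LY] gives $\int|\nabla p_t|^2/p_t\le 2k/t$, and hence $\int|\nabla p_t|\le\sqrt{2k/t}$. Integration by parts gives (ii). ∎

We regard $Z_y$, $V$ and $N$ as holomorphic objects by means of $I$. By (2.2), Jacobi fields are holomorphic sections of $N$.

**Lemma 4.2:** Let $s$ be a holomorphic section of a complex tensor bundle built from $V$ and $N$ on $Z_y$, and let $\varepsilon>0$. Then $\Delta\log(|s|^2+\varepsilon)\ge0$. For a Jacobi field $v$,
$$\Delta\log(|v|^2+\varepsilon)\ge\frac{|\nabla v|^2}{|v|^2+\varepsilon}.$$

**Proof:** Holomorphicity and Lemma 1.1 give $2\sqrt{-1}\,\Delta s=\sum R(e_i,Ie_i)s=0$. Hence
$$\Delta\log(|s|^2+\varepsilon)=\frac{2|\nabla s|^2}{|s|^2+\varepsilon}-\frac{4\sum_i\langle\nabla_{e_i}s,s\rangle^2}{(|s|^2+\varepsilon)^2},$$
where the scalar product is the real one. As $\nabla s$ is complex linear, the last sum does not change when its second argument is replaced by $\sqrt{-1}\,s$. So it is at most $\frac12|s|^2|\nabla s|^2$. For a Jacobi field the second argument can be any of $v,Iv,Jv,Kv$, so the sum is at most $\frac14|v|^2|\nabla v|^2$. ∎

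Take a basis $v_1,\dots,v_q$ of $\mathcal J_y$ which is orthonormal for $\|\cdot\|_o$, and put
$$D_y(z)=\|v_1\wedge\dots\wedge v_q\|_z .$$
This is the Jacobian of the holonomy from $o$ to $z$. By (2.3), $|\log D_y|\le Cd$.

**Proposition 4.1:** For $m$-almost every $y$,
$$\inf_{t>0}P_t(\log D_y)(o)>-\infty .$$

**Proof:** Consider the complex linear map
$$\mathcal J_y\otimes\mathbb C\to H^0(Z_y,N),\qquad v+\sqrt{-1}\,v'\mapsto v+Iv',$$
and let $U\ne0$ be its image. If $v+Iv'=0$, then both $\nabla v'$ and $I\nabla v'$ commute with $J$, so $v$ and $v'$ are parallel. Thus the Hermitian norm $\|\cdot\|_z$ is independent of $z$ on the kernel.

Let $s_1,\dots,s_r$ be a basis of $U$. It follows that $D_y(z)$ is a constant multiple of $\|s_1\wedge\dots\wedge s_r\|_z$, where $U$ carries the quotient norm. By (2.3), $|\nabla^js(z)|\le C_j'\|s\|_z$ for all $s\in U$.

We now form a Wronskian. Let $U_z^j\subset U$ consist of the sections vanishing to order at least $j$ at $z$. Outside a proper complex analytic subset of $Z_y$, these spaces have constant dimensions, form holomorphic subbundles, and vanish for $j$ larger than some $h$. Put $r_j=\dim U^j_z/U^{j+1}_z$ at such points, and $N_j=(V^*)^{\otimes j}\otimes N$. Let $\nabla'$ be the $(1,0)$-part of the connection. Define $w$ to be the component in $\bigotimes_{j\le h}\Lambda^{r_j}N_j$ of
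$$\bigwedge_{i=1}^r\big(s_i,\nabla's_i,\dots,\nabla'^{\,h}s_i\big)\in\Lambda^r(N_0\oplus\dots\oplus N_h).$$
This is a smooth section on all of $Z_y$, and $|w|\le c\,D_y$ for some constant $c$.

We claim that $w$ is holomorphic. Near a general point, make a holomorphically varying change of basis of $U$, of determinant one, adapted to the filtration $U^\bullet_z$. If $s\in U_z^j$, then $\nabla'^{\,i}s(z)=0$ for $i<j$, and $\nabla'^{\,j}s(z)$ is its ordinary $j$-th holomorphic derivative. This leading term does not depend on the connection. By triangularity, $w$ is, up to sign, the product of the top exterior powers of the injective holomorphic maps $U^j/U^{j+1}\to N_j$. So $w$ is holomorphic and nonzero at general points. By continuity it is holomorphic everywhere.

Apply Lemmas 4.1 (i) and 4.2 to $\log(|w|^2+\varepsilon)$, and let $\varepsilon\to0$. We obtain
$$P_t(\log D_y)(o)\ge P_t(\log|w|)(o)-\log c\ge\log|w(o)|-\log c .$$
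Moving the base point along the leaf only multiplies $D_y$ by a constant. Hence the assertion holds at almost every point of every leaf. The set where it fails is Borel, since by continuity the infimum can be taken over rational $t$. By Fubini's theorem in foliation charts, this set has $m$-measure zero. ∎

**Proposition 4.2:** There is a nonzero finite measure $\nu$ on $S$, absolutely continuous with respect to $m$, such that $\int P_tf\,d\nu=\int f\,d\nu$ for all $t>0$ and all bounded Borel $f$.

**Proof:** The pairs $(y,z)$ with $z\in Z_y$ are the homotopy classes of leafwise paths with fixed ends. In a foliation chart, $m$ is the product of the leaf volume and the transverse volume, and holonomy multiplies the latter by $D_y(z)$. Hence reversal of paths carries the measure $D_y(z)\,dm(y)\,dz$ to $dm(y)\,dz$. The heat kernel is symmetric and has mass one, so
$$\int_SP_t(D_y\,f)(o)\,dm(y)=\int_Sf\,dm\qquad(f\ge0).\tag{4.1}$$

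By Proposition 4.1, there are a constant $c$ and a Borel set $E$ with $m(E)>0$ such that $P_t(\log D_y)(o)\ge-c$ for all $y\in E$ and all $t$. Since $\log^+D_y\le D_y$, formula (4.1) with $f=1$ gives
$$\int_EP_t(\log^-D_y)(o)\,dm\le m(S)+c\,m(E)=:c' .$$

Define measures of mass $m(E)$ by $\mu_t(A)=\int_EP_t\mathbf 1_A\,dm$. For $0<\delta<1$, split this integral according to whether $D_y\ge\delta$ or $D_y<\delta$. Estimate the first part by (4.1) and the second by Chebyshev's inequality. Then, for all $t$,
$$\mu_t(A)\le\frac{m(A)}{\delta}+\frac{c'}{|\log\delta|}.$$

Thus the $\mu_t$ are absolutely continuous, with uniformly integrable densities. By the Dunford–Pettis theorem, the averages $\frac1T\int_0^T\mu_t\,dt$ converge weakly in $L^1(m)$ along some sequence $T\to\infty$. The limit $\nu$ has mass $m(E)$, and it is invariant by the semigroup property. ∎

Dominated convergence now gives the form in which we use $\nu$.

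**Corollary 4.1:** Let $f\ge0$ be a bounded Borel function on $S$. If $\frac1T\int_0^TP_tf\,dt\to0$ at $m$-almost every point, then $f=0$ $\nu$-almost everywhere. ∎

## 5. Parallel Jacobi fields.

Let $\mathcal P_y\subset\mathcal J_y$ be the space of Jacobi fields which are parallel on $Z_y$. By evaluation at $o$, we regard it as a subspace of $N_y$.

**Lemma 5.1:** There is a connected open set $S_1\subset S$, which is a union of leaves and has $\nu(S_1)>0$, on which $\mathcal P$ is an analytic subbundle of $N$ of positive rank.

**Proof:** For a nonzero $v\in\mathcal J_y$, put $\phi_v=|\nabla v|^2/\|v\|^2$. Define
$$f(y)=\min_{v\ne0}P_1\phi_v(o).$$
The minimum is attained on the unit sphere of $\mathcal J_y$. As the heat kernel is positive, $f(y)=0$ exactly when $\mathcal P_y\ne0$.

A nonzero Jacobi field is nonzero almost everywhere. So for almost every $y$ we can choose $v$ with $v(o)\ne0$. Apply Lemmas 4.1 (i) and 4.2 to $\log(|v|^2+\varepsilon)$, using (2.3), and let $\varepsilon\to0$. This gives $\int_0^TP_t\phi_v(o)\,dt=O(\sqrt T)$. Since $f\le P_1\phi_v$ on $Z_y$, Corollary 4.1 applies to $f$. Therefore $\mathcal P_y\ne0$ for $\nu$-almost every $y$.

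The subspace $\mathcal P_y\subset Q_y$ is defined by the linear equations $\nabla^jv(o)=0$, $j\ge1$. By (2.2), their coefficients are analytic in $y$. Hence the set where $\dim\mathcal P_y$ is minimal is open and of full measure, and $\mathcal P$ is an analytic bundle on it. This set is a union of leaves, because $\dim\mathcal P_y$ is constant on leaves. The minimal dimension is positive, because $\nu$ is absolutely continuous. Take for $S_1$ a component of this set with positive $\nu$-measure. ∎

**Lemma 5.2:** Let $\sigma$ be an analytic section of an analytic Euclidean bundle on $S_1$ with an analytic metric connection along the leaves. Suppose that, on each leaf, $\Delta\sigma=0$ and $|\nabla\sigma|$ is bounded. Then $\sigma$ is parallel along all leaves.

**Proof:** The function $u=\sqrt{1+|\sigma|^2}$ is Lipschitz on each leaf, and $\Delta u\ge|\nabla\sigma|^2/u^3$. By Lemma 4.1 (i), Corollary 4.1 applies to $\min(1,|\nabla\sigma|^2/u^3)$, extended by zero outside $S_1$. So the analytic function $|\nabla\sigma|^2$ vanishes on a subset of $S_1$ of positive $m$-measure. It therefore vanishes identically. ∎

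The bundle $\mathcal P$ is parallel and flat along the leaves. Together with (2.2), this gives
$$R(\xi,\eta)v=0,\qquad R(\xi,v)\eta=0\qquad(\xi,\eta\in V,\ v\in\mathcal P).\tag{5.1}$$
Let $\mathcal D\subset TS_1$ be the horizontal lift of $V\oplus\mathcal P$. We identify vectors of $V\oplus\mathcal P$ with their horizontal lifts.

**Proposition 5.1:** The distribution $\mathcal D$ is integrable.

**Proof:** Let $v,w$ be local sections of $\mathcal P$ which are parallel along the leaves. As vector fields on $S_1$ they are Bott-parallel, so $[\xi,v]$ is tangent to $\mathcal F$ whenever $\xi$ is. Hence
$$\nabla_\xi\nabla_vw=R(\xi,v)w .\tag{5.2}$$
The bracket $[v,w]$ is again Bott-parallel. It equals $(u,\nabla u)$, where $u=\nabla_vw-\nabla_wv$. By (5.2) and the first Bianchi identity,
$$\nabla_\xi u=-A_{vw}\xi,\qquad\text{where } A_{vw}\xi:=R(v,w)\xi=R(\xi,w)v-R(\xi,v)w .$$
So it suffices to prove that $A_{vw}=0$.

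*Step 1: $A_{vw}$ takes values in $\mathcal P$ and is parallel along the leaves.* Let $\operatorname{pr}$ be the orthogonal projection to $\mathcal P^\perp$, and consider the tensor $\beta(v,w)=\operatorname{pr}\nabla_vw$. By (5.2),
$$(\nabla_\xi\beta)(v,w)=\operatorname{pr}R(\xi,v)w.$$
This is bounded, and $\Delta\beta=0$ by the second identity of Lemma 1.1. Lemma 5.2 gives $R(\xi,v)w\in\mathcal P$. Hence $A_{vw}$ takes values in $\mathcal P$.

So does its leafwise derivative, which by (2.2) is $(\nabla_\eta A_{vw})\xi=-R(\eta,u)\xi$. On the other hand, for $w'\in\mathcal P$, (5.1) gives
$$\langle R(\eta,u)\xi,w'\rangle=\langle R(\xi,w')\eta,u\rangle=0 .$$
Thus this derivative vanishes.

*Step 2: an orthogonality relation.* By (5.1), the identity $\langle R(v,w)\xi,\eta\rangle=0$ holds on $S_1$ for sections $\xi,\eta$ of $V$. Differentiate it along any vector $(u',A')\in Q$. The terms containing derivatives of $v$ or $w$ vanish, because $R(\xi,\eta)$ annihilates $\mathcal P$. By the second Bianchi identity and Step 1, the term containing $\nabla_{u'}R$ equals
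$$\langle(\nabla_\eta A_{vw})\xi-(\nabla_\xi A_{vw})\eta,\,u'\rangle=0 .$$
What remains is $\langle A'\xi,A_{vw}\eta\rangle=\langle A_{vw}\xi,A'\eta\rangle$.

Take $\eta=L\xi$ with $L\in\{I,J,K\}$. Both maps are quaternion-linear, so we get $\langle A'\xi,LA_{vw}\xi\rangle=0$. By using a bracket $[v',w']$ as the vector $(u',A')$, we may take $A'=-A_{v'w'}$.

Fix $\xi$, and let $B\subset\mathcal P$ be the real span of all the vectors $A_{vw}\xi$. We have shown that the four spaces $B,IB,JB,KB$ are mutually orthogonal. They lie in $\mathcal P$, since $LB$ is the span of the vectors $A_{vw}L\xi$.

*Step 3.* Let $L\in\{1,I,J,K\}$, and suppose that $v,w\in\mathcal P$ are both orthogonal to $LB$. For $w'\in\mathcal P$, the first Bianchi identity gives
$$\langle A_{vw}L\xi,w'\rangle=-\langle A_{ww'}L\xi,v\rangle-\langle A_{w'v}L\xi,w\rangle=0 .$$
As $A_{vw}L\xi\in\mathcal P$, it follows that $A_{vw}\xi=0$.

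Now decompose $\mathcal P$ into the four spaces $LB$ and their common orthogonal complement. Any two vectors, each taken from one of these five summands, are both orthogonal to at least one $LB$. By bilinearity, $A_{vw}\xi=0$ for all $v,w$. ∎

Let $W$ be a small integral manifold of $\mathcal D$. It is horizontal, so $\pi$ embeds it isometrically in $M$ with tangent bundle $V\oplus\mathcal P$, and $V$ is parallel along it. By de Rham's theorem, $W$ is locally the Riemannian product of a plaque of $\mathcal F$ and a manifold tangent to $\mathcal P$. To prove Proposition 3.1, it remains to show that $\mathcal P$ is quaternionic.

Take $y\in S_1$ and $v\in\mathcal P_y$. For $z\in Z_y$ and small $s$, put
$$F(z,s)=\pi\big(\exp^W_z(s\,v(z))\big),$$
where $W$ is the integral manifold through the image of $z$. This is an analytic map on a neighbourhood of $Z_y\times\{0\}$. For fixed $s$, the point $\exp^W_z(s\,v(z))$ moves along a leaf.

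For $\xi$ tangent to $Z_y$, the derivative $\nabla_\xi\partial_sF$ lies in $\mathcal P$, because $\mathcal P$ is parallel along the leaves. It can therefore be computed in the product $W$, where it vanishes. Thus
$$\nabla_s\,dF(\xi)=\nabla_\xi\,\partial_sF=0 .\tag{5.3}$$
In particular, each $F(\cdot,s)$ commutes with $I,J,K$.

**Lemma 5.3:** All the derivatives $a_j(v)=\nabla_s^j\,\partial_sF|_{s=0}$ are parallel along $Z_y$.

**Proof:** The map $a_j:\mathcal P\to\pi^*TM$ is analytic, and homogeneous of degree $j+1$ on each fibre. So it is an analytic tensor on $S_1$. The tensor $a_0(v)=v$ is parallel along the leaves.

Suppose that $a_{j-1}$ is parallel along all leaves of $S_1$. By (5.3), the field $\nabla_s^{j-1}\partial_sF=a_{j-1}(\partial_sF)$ is parallel in $z$ for each $s$. Commuting the derivatives, we get
$$\nabla_\xi\,a_j(v)=R(\xi,v)\,a_{j-1}(v).$$
This is bounded on each leaf, and its divergence vanishes by Lemma 1.1. Now apply Lemma 5.2. ∎

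**Proposition 5.2:** The bundle $\mathcal P$ is preserved by $I$, $J$ and $K$.

**Proof:** The map $F$ is analytic, and $I$-holomorphic in $z$. Hence it extends to complex $s$ as a holomorphic map to $(M,I)$, defined near $Z_y\times\{0\}$. For small real $t$, put $F_t(z)=F(z,\sqrt{-1}\,t)$. Locally in $z$, this is an $I$-holomorphic immersion.

Let $\alpha=\omega_I^{2k}-\omega_J^{2k}$, and write
$$F_t^*\alpha=e(z,t)\,\mathrm{vol}_{Z_y},\qquad e(z,t)=\sum_{j\ge1}e_j(z)\,t^j .$$
By Wirtinger's inequality, $e\ge0$, and $e(z,t)=0$ implies that the image of $d_zF_t$ is $J$-invariant.

We claim that all $e_j$ vanish. The number $e_j(o)$ is an analytic function $e_j(y,v)$ on the total space of $\mathcal P$, homogeneous in $v$. Suppose that $j$ is the least index for which this function is not identically zero. Letting $t\to0^+$, we see that $e_j\ge0$ everywhere.

Since $\alpha$ is closed, Cartan's formula gives
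$$\partial_tF_t^*\alpha=d\big(F_t^*(\partial_tF_t\,\lrcorner\,\alpha)\big).$$
Compare the coefficients of $t^{j-1}$. We find $e_j=\operatorname{div}\theta$, for a vector field $\theta$ defined on all of $Z_y$.

Both $e_j$ and $\theta$ are bounded on $Z_y$. To see this, cover $(M,I)$ by finitely many relatively compact holomorphic charts. In a chart, $\partial_t=\sqrt{-1}\,\partial_s$ on $F$. So $e_j$ and $\theta$ are polynomials, with bounded coefficients, in finitely many of the coordinate derivatives $\partial_s^{i+1}F$ and $\partial_s^i\,d_zF$ at $s=0$. The corresponding covariant derivatives are bounded, by Lemma 5.3 and (5.3). The Christoffel symbols and their derivatives are bounded too, so the coordinate derivatives are bounded.

Let $f(y)$ be the average of $e_j(y,v)$ over the unit sphere of $\mathcal P_y$. Parallel transport along a leaf identifies these spheres isometrically. By Lemma 4.1 (ii), $P_tf\to0$ on $S_1$. Apply Corollary 4.1 to $\min(1,f)$, extended by zero. It shows that the analytic function $f$ vanishes on a subset of $S_1$ of positive measure, and so everywhere on $S_1$. Since $e_j\ge0$, we get $e_j\equiv0$. This contradiction proves the claim.

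Thus, for small $t$, the map $F_t$ sends a neighbourhood of $o$ onto a local trianalytic submanifold. Its tangent spaces lie in $Y_k$, and hence in $S$, because $S$ is open in $Y_k$. So $F_t$ defines a family of plaques of $\mathcal F$, and its variation $\partial_tF_t|_{t=0}=Iv$ is a Jacobi field. This field is parallel, so $I\mathcal P\subset\mathcal P$. Exchanging the roles of $I$ and $J$ gives $J\mathcal P\subset\mathcal P$. ∎

By Proposition 5.2, $\pi(W)$ is a local trianalytic submanifold of dimension $4k+\operatorname{rk}\mathcal P>4k$, and $V$ is a parallel distribution on it. This establishes Proposition 3.1, and completes the proof of Theorem 3.1.

## 6. Large totally geodesic submanifolds.

In this section no compatibility with the complex structures is assumed.

**Theorem 6.1:** Let $M$ be a compact irreducible hyperkähler manifold of real dimension $4n$. Let $W\subset M$ be a connected, locally closed, totally geodesic submanifold with $2n<\dim W<4n$. Then $W$ lies in one of the finitely many irreducible components of $\operatorname{Exc}(M)$.

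In particular, the manifolds of Corollary 3.3 contain no such $W$. The bound $2n$ cannot be lowered in general. The fixed curve of an anti-symplectic involution of a K3 surface is totally geodesic for any invariant Ricci-flat metric, while $\operatorname{Exc}(M)$ is empty for a K3 surface.

We begin with some linear algebra. Let $x\in W$ and $V=T_xW$. Write $T_xM\otimes\mathbb C=E\otimes H$, where $Sp(n)$ acts on $E=\mathbb C^{2n}$ and the unit quaternions act on $H=\mathbb C^2$. For $h\ne0$, the space
$$\{e\in E:\ e\otimes h\in V_{\mathbb C}\}$$
has dimension at least $\dim V-2n>0$. For general $h$, these spaces are the fibres of a subbundle $\mathcal E\subset E\otimes\mathcal O$ on $\mathbb P(H)$. By continuity, $\mathcal E_h\otimes h\subset V_{\mathbb C}$ for all $h$.

Let $E^+$ be the span of the fibres of $\mathcal E$. The space $E^+\otimes H$ is invariant under conjugation, so it is the complexification of a nonzero quaternionic subspace $U\subset T_xM$. Let $\mathfrak h\subset\mathfrak{sp}(n)$ be the stabilizer of $V$. It preserves $U$. Both $U$ and $\mathfrak h$ are parallel along $W$, because $V$ is.

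**Lemma 6.1:** For every $j\ge0$, we have $(\nabla^jR)(U,\dots,U)\subset\mathfrak h$ at all points of $W$.

**Proof:** The invariance of $R$ under the quaternions means that
$$R(e\otimes h,e'\otimes h')=\det(h,h')\,\rho(e,e'),$$
with $\rho$ symmetric. Since $W$ is totally geodesic, $R(V,V)\subset\mathfrak h$. So $\rho(\mathcal E_h,\mathcal E_{h'})\subset\mathfrak h_{\mathbb C}$ for independent $h,h'$. By continuity and bilinearity, $\rho(E^+,E^+)\subset\mathfrak h_{\mathbb C}$. This is the case $j=0$.

Let $j\ge1$, and assume the assertion for all smaller orders. Let $\tau$ be the restriction of $\nabla^jR$ to $U$, taken modulo $\mathfrak h$. Differentiating the assertion for $j-1$ along $W$, we see that $\tau$ vanishes when its outermost derivative argument lies in $V\cap U$.

By the Ricci identities, exchanging two derivative arguments changes $\nabla^jR$ by terms in which a value of $\nabla^aR$ acts on $\nabla^bR$, with $a+b=j-2$. On arguments from $U$, these terms lie in $\mathfrak h$, because $\mathfrak h$ is a Lie algebra preserving $U$. So $\tau$ is symmetric in its $j$ derivative arguments.

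After removing the factor $\det(h,h')$, we may regard $\tau$ as a tensor with $j+2$ arguments in $E^+$ and $j$ arguments in $H$. Apply the second Bianchi identity to triples $(e\otimes h,\,e'\otimes h,\,e''\otimes h')$. It shows that the $E^+$-argument of the innermost derivative can be exchanged with an argument of $\rho$. Together with the previous symmetry, this makes $\tau$ symmetric in its $E^+$-arguments, and separately symmetric in its $H$-arguments.

Set all the $H$-arguments equal to $h$. The resulting form vanishes as soon as one of its arguments lies in $\mathcal E_h$. Hence $\tau$ is determined by a section of
$$\operatorname{Sym}^{j+2}\mathcal Q^*\otimes\mathcal O(j)\otimes(\mathfrak{sp}(n)/\mathfrak h)_{\mathbb C},\qquad \mathcal Q=(E^+\otimes\mathcal O)/\mathcal E .$$
The fibres of $\mathcal E$ span $E^+$, so $H^0(\mathcal Q^*)=0$. Thus $\mathcal Q^*$ is a sum of line bundles of negative degree, and the displayed bundle has no nonzero sections. Therefore $\tau=0$. ∎

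**Proof of Theorem 6.1:** Suppose that $U=T_xM$. By Lemma 6.1, the holonomy algebra then lies in $\mathfrak h$, so it preserves $V$. This contradicts irreducibility. Hence $0<\dim U<4n$.

Since $\mathfrak h$ preserves $U$, Lemma 6.1 shows that $U$ satisfies (2.1). So $U$ is tangent to a local trianalytic submanifold, and $x\in\operatorname{Exc}(M)$. Thus $W\subset\operatorname{Exc}(M)$.

By Corollary 3.2, this set has finitely many irreducible components. One of them contains an open subset of $W$. Since $W$ is connected and analytic, that component contains all of $W$. ∎

## References

[BCO] J. Berndt, S. Console, C. Olmos, *Submanifolds and holonomy*, 2nd ed., CRC Press, 2016.

[Bea] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983), 755–782.

[Bes] A. Besse, *Einstein manifolds*, Springer, 1987.

[BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.

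[FFL] S. Filip, D. Fisher, B. Lowe, *Finiteness of totally geodesic hypersurfaces*, arXiv:2408.03430.

[Fr] J. Frisch, *Points de platitude d'un morphisme d'espaces analytiques complexes*, Invent. Math. 4 (1967), 118–138.

[Ga] L. Garnett, *Foliations, the ergodic theorem and Brownian motion*, J. Funct. Anal. 51 (1983), 285–311.

[He] M. Herrera, *Integration on a semianalytic set*, Bull. Soc. Math. France 94 (1966), 141–180.

[Hs] E. Hsu, *Stochastic analysis on manifolds*, AMS, 2002.

[KN] S. Kobayashi, K. Nomizu, *Foundations of differential geometry*, vol. I, Interscience, 1963.

[Ku] N. Kurnosov, *Absolutely trianalytic tori in the generalized Kummer variety*, arXiv:1504.08010.

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986), 153–201.

[Ra] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991), 235–280.

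[Sh] N. Shah, *Closures of totally geodesic immersions in manifolds of constant negative curvature*, in: Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991, 718–732.

[SV] A. Soldatenkov, M. Verbitsky, *k-symplectic structures and absolutely trianalytic subvarieties in hyperkähler manifolds*, J. Geom. Phys. 92 (2015), 147–156.

[V1] M. Verbitsky, *Hyperkähler embeddings and holomorphic symplectic geometry II*, arXiv:alg-geom/9403006.

[V2] M. Verbitsky, *Deformations of trianalytic subvarieties of hyperkähler manifolds*, arXiv:alg-geom/9610010.

[V3] M. Verbitsky, *Desingularization of singular hyperkähler varieties II*, arXiv:alg-geom/9612013.

[V4] M. Verbitsky, *Trianalytic subvarieties of the Hilbert scheme of points on a K3 surface*, arXiv:alg-geom/9705004.

[Y] S.-T. Yau, *Some function-theoretic properties of complete Riemannian manifold and their applications to geometry*, Indiana Univ. Math. J. 25 (1976), 659–670.
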